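\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper, margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Maximal Estimates on the Sphere and Zoll Manifolds]{Sharp Schr\"odinger Maximal Estimates on the Sphere and Zoll Manifolds for $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We combine Weyl sum estimates with wave kernel asymptotics to find the optimal Sobolev regularity for $L^p$ bounds of the Schr\"odinger maximal function on $\mathbb S^d$, and on every Zoll manifold of dimension $d\geq 2$, in a new range of $p$. We prove that the maximal operator maps $H^{\frac d2-\frac dp}$ to $L^p$ for $p_d<p<\infty$, where $p_d$ is explicit and strictly less than $2+\frac4d$. The same estimate is known to fail on $\T^d$ for every $p<2+\frac4d$. As a corollary, we obtain a maximal estimate for the cubic NLS on Zoll surfaces.
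\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the maximal function of the linear Schr\"odinger equation
\begin{equation}\label{eq:LS}
\begin{cases}
iu_t+\Delta u=0\\
u(0,x)=f(x)\in H^s(\M),
\end{cases}
\end{equation}
where $\M$ is the sphere $\mathbb S^d$, $d\geq2$, or more generally a Zoll manifold: a closed connected Riemannian manifold whose geodesics are all closed with a common minimal period. The problem is to find, for a given $p$, all $s$ such that
\begin{equation}\label{eq:max}
\Big\|\sup_{0\leq t\leq 1}|e^{it\Delta}f|\Big\|_{L^p(\M)}\les\|f\|_{H^s(\M)},\qquad f\in C^\infty(\M).
\end{equation}
At $t=0$ this is a Sobolev inequality, so it is necessary that
\[
s\geq s_p:=\tfrac d2-\tfrac dp .
\]

Estimates of this type go back to Carleson's work on pointwise convergence to the initial data, \cite{Ca}. On $\R^d$, the threshold for convergence is $\frac14$ when $d=1$, \cite{Ca,DaKe}, and $\frac d{2(d+1)}$ in general, \cite{Bo2,DGL,DuZh}. The local version of \eqref{eq:max} holds there for $s>s_p$ when $p>2+\frac4{d+1}$, \cite{TaVa,Ta}, and when $p\geq3$ in the plane, \cite{DGL}. See \cite{DKWZ} for restrictions on $p$ in higher dimensions.

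On $\T^d$, Sobolev embedding in time and the Strichartz estimates of Bourgain and Demeter, \cite{BoDe}, give \eqref{eq:max} for $s>s_p$ and $p\geq 2+\frac4d$; see \cite{MoVe,CLS}. For $d\geq 2$ this range cannot be enlarged. Indeed, Gottlieb Fenves and Tan, \cite{FeTa}, and Cen, Gao and Zhang, \cite{CGZ}, showed that $s\geq\frac d{d+2}$ is necessary for every $p$. The circle behaves differently, \cite{De}.

Less is known on the sphere, where the Strichartz estimate at $p=2+\frac4d$ loses derivatives because of the highest weight harmonics. Wang and Zhang, \cite{WaZh}, proved almost everywhere convergence for $s>\frac12$. The Cauchy--Schwarz inequality in the spectral parameter and Sogge's eigenfunction bounds, \cite{So1}, give \eqref{eq:max} for $s>s_p$ when $p\geq 2+\frac4{d-1}$. For $d=2$, the optimal Strichartz estimates of Huang and Sogge, \cite{HuSo}, extend this from $p\geq 6$ to $p\geq\frac{14}3$. To our knowledge, these are the best ranges in the literature for general data. Chen, Duong, Lee and Yan, \cite{CDLY}, obtained a larger range for zonal data by a reduction to the circle. In the negative direction, Meng, Song, Sun, Zhang and Zheng, \cite{MSSZZ}, showed that \eqref{eq:max} fails on $\mathbb S^2$ for $s<\frac12-\frac1{2p}$.

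Our main result determines the admissible $s$, including the endpoint, in the whole range available on the torus and slightly beyond it. Throughout the paper we set
\begin{equation}\label{eq:pd}
\kappa=\frac1{100\,d^4},\qquad p_d=2+\frac{4(1-\kappa)}{d-\kappa}<2+\frac4d .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\M$ be a Zoll manifold of dimension $d\geq2$, and let $p_d<p<\infty$. Then \eqref{eq:max} holds if and only if $s\geq\frac d2-\frac dp$.
\end{theorem}

Thus, in this range, the supremum in time costs nothing compared with the Sobolev inequality at a single time. For $p_d<p<2+\frac4d$ the statement is false on $\T^d$. We single out the case $p=2+\frac4d$.

\begin{corollary}
On every Zoll manifold of dimension $d\geq2$, the estimate \eqref{eq:max} holds with $p=2+\frac4d$ and $s=\frac d{d+2}$. In particular,
\[
\Big\|\sup_{0\leq t\leq 1}|e^{it\Delta}f|\Big\|_{L^4(\mathbb S^2)}\les\|f\|_{H^{1/2}(\mathbb S^2)}.
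\]
\end{corollary}

We have not tried to optimize $\kappa$. We do not determine the optimal $s$ for $2\leq p\leq p_d$, nor the threshold for almost everywhere convergence. By \cite{MSSZZ}, the exponent $p_2$ cannot be replaced by a number less than $3$.

The estimate passes to the nonlinear equation in the usual way.

\begin{corollary}\label{cor:NLS}
Let $\M$ be a Zoll surface, $p_2<p<\infty$, and $f\in H^{1-\frac2p}(\M)$. Let $u$ be the local solution of $iu_t+\Delta u=|u|^2u$, $u(0)=f$, constructed in \cite{BGT} on $[0,T]$. Then $u(\cdot,x)$ is continuous on $[0,T]$ for almost every $x$, and $\sup_{0\leq t\leq T}|u|\in L^p(\M)$.
\end{corollary}

The Zoll property is used only to locate the spectrum. Theorem~\ref{thm:main} will follow from the next statement, which holds on any closed manifold. Here $P=\sqrt{-\Delta}$, $\Pi_n=\mathbf 1_{[n-\frac12,n+\frac12)}(P)$, and $e(y)=e^{2\pi iy}$.

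\begin{theorem}\label{thm:blocks}
Let $\M$ be a closed Riemannian manifold of dimension $d\geq2$, and let $p_d<p\leq\infty$. Then for all dyadic $N\geq1$,
\[
\Big\|\sup_{t\in\R}\Big|\sum_{N\leq n<2N}e(n^2t)\Pi_nf\Big|\Big\|_{L^p(\M)}\les N^{\frac d2-\frac dp}\|f\|_{L^2(\M)}.
\]
\end{theorem}

In Section~\ref{sec:max} we linearize the supremum as in \cite{KeRu}, and majorize $\Pi_n$ by a band-limited multiplier as in Sogge's work on spectral clusters. The resulting kernel is an integral of a Weyl sum against the wave kernel. A reduction of the Schr\"odinger kernel on $\mathbb S^d$ to Weyl sums was used at almost every fixed time in \cite{EHM}; see also \cite{He} for the use of such sums on Zoll manifolds. Here the time depends on the point, so all major arcs occur. We treat them by Bourgain's version of the Stein--Tomas argument, \cite{Bo1}. This already gives the range $p>2+\frac4d$.

To go further, in Section~\ref{sec:gain} we thicken the spectral windows until the problem becomes Euclidean, and apply the theorem of Du and Zhang. As in \cite{De}, we regard two points as neighbors when their times differ by a major arc. This relation is not transitive, and we handle it by estimating a high power of the operator, which only involves boundedly many steps.

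\smallskip
Our notation is as follows. We write $A\les B$ if $A\leq CB$, where $C$ may depend on $\M$, $p$, the fixed cutoffs, and the parameters $\eps>0$ and $\ell\in\mathbb N$, but not on the scales or on the choice of times. We put $\la y\ra=(1+|y|^2)^{1/2}$ and $\T=\R/\Z$, and $\|y\|$ is the distance from $y\in\R$ to $\Z$. The norm of an operator from $L^p$ to $L^q$ is denoted by $\|\cdot\|_{p\to q}$.

\section{Harmonic Analysis on Closed Manifolds}\label{sec:prelim}

In this section $\M$ is any closed manifold and $N$ is a large dyadic number. We fix smooth functions $\psi,\beta,\zeta$ with values in $[0,1]$ such that
\begin{align*}
&\operatorname{supp}\psi\subset(\tfrac12,3), && \operatorname{supp}\beta\subset(\tfrac14,4), && \operatorname{supp}\zeta\subset(-2,2),\\
&\psi=1\text{ on }[1,2], && \beta=1\text{ on }[\tfrac12,3], && \zeta=1\text{ on }[-1,1].
\end{align*}
Let $W_N(\sigma,x,y)$ be the kernel of $\beta(P/N)e^{i\sigma P}$. Its Euclidean model is
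\[
w(\sigma,z)=(2\pi)^{-d}\int_{\R^d}e^{i(z\cdot\xi+\sigma|\xi|)}\beta(|\xi|)\,d\xi ,
\]
which is radial in $z$ and satisfies $|w|+|\nabla_zw|\les1$.

\begin{lemma}\label{lem:wave}
There is $\sigma_0\in(0,1)$ such that for $|\sigma|\leq\sigma_0$, $r=\operatorname{dist}(x,y)$ and every $\ell$,
\begin{align}
|W_N(\sigma,x,y)|&\les N^d\la N\sigma\ra^{-\frac{d-1}2}\la N(r-|\sigma|)\ra^{-\ell},\label{eq:Wdecay}\\
N^{-d}W_N(\sigma,x,y)&=w(N\sigma,Nre_1)+O(N^{-1}+r).\label{eq:Wflat}
\end{align}
\end{lemma}
\begin{proof}
We use the following standard form of the Hadamard parametrix; see \cite[Chapters 2 and 3]{So2}. If $\sigma_0$ is small and $|\sigma|\leq\sigma_0$, then $W_N=O(N^{-\ell})$ for $r\geq2\sigma_0$, while for $r\leq 2\sigma_0$
\[
W_N(\sigma,x,y)=(2\pi)^{-d}\int_{\R^d}e^{i(r\xi_1+\sigma|\xi|)}\big[a_0(x,y)\beta(|\xi|/N)+b_N(\sigma,x,y,|\xi|)\big]\,d\xi+O(N^{-\ell}).
\]
Here $a_0=1+O(r)$, and $b_N(\sigma,x,y,\lambda)$ is supported in $\lambda\approx N$ and satisfies $|\partial_\lambda^jb_N|\les N^{-1-j}$ for each $j$. This gives \eqref{eq:Wflat}. For \eqref{eq:Wdecay}, pass to polar coordinates and recall that
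\[
\int_{\mathbb S^{d-1}}e^{i\lambda r\omega_1}\,d\omega=\sum_\pm c_\pm(\lambda r)e^{\pm i\lambda r},\qquad |c_\pm^{(j)}(v)|\les\la v\ra^{-\frac{d-1}2-j}.
\]
Integration by parts in $\lambda$ bounds $W_N$ by $N^d\la Nr\ra^{-\frac{d-1}2}\la N(r-|\sigma|)\ra^{-\ell}$ for every $\ell$. It remains to note that $\la N\sigma\ra\les\la Nr\ra\la N(r-|\sigma|)\ra$.
\end{proof}

Next we turn to the Weyl sums
\[
S(t,\sigma)=\sum_n\psi(n/N)e(n^2t)e^{-in\sigma},
\]
and, for $1\leq Q\leq N$, the major arcs
\[
\mathfrak M_Q=\big\{t\in\T:\ \|qt\|\leq QN^{-2}\text{ for some }1\leq q\leq Q\big\}.
\]
The first bound below is classical. The second says that small nonzero values of $\sigma$ force cancellation at \emph{all} times.

\begin{lemma}\label{lem:weyl}
\begin{itemize}
\item[i)] If $t\notin\mathfrak M_Q$, then $|S(t,\sigma)|\les NQ^{-1/2}$ for all $\sigma$.
\item[ii)] If $1\leq H\leq N^{1/2}$ and $\frac H{2N}\leq|\sigma|\leq\frac{2H}N$, then $|S(t,\sigma)|\les NH^{-1/2}$ for all $t$.
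\end{itemize}
\end{lemma}
\begin{proof}
By Dirichlet's theorem, $t=\frac aq+\gamma$ with $(a,q)=1$, $q\leq N$ and $q|\gamma|=\|qt\|\leq\frac1N$. Put $y=\frac\sigma{2\pi}$. Poisson summation in the residue classes modulo $q$ gives
\[
S(t,\sigma)=\sum_{b\in\Z}G_b\,I\big(y+\tfrac bq\big),\qquad I(\xi)=\int\psi(v/N)e(\gamma v^2-\xi v)\,dv,
\]
where the Gauss sums $G_b=\frac1q\sum_{j=1}^qe(\frac{aj^2+bj}q)$ are $O(q^{-1/2})$. Van der Corput's lemma yields $|I(\xi)|\les N(1+N^2|\gamma|)^{-1/2}$. If $|\xi|\geq12N|\gamma|$, integration by parts yields $|I(\xi)|\les N\la N\xi\ra^{-2}$. Hence in all cases
\[
|I(\xi)|\les N(1+N^2|\gamma|+N|\xi|)^{-1/2}.
\]
We use the last bound for the $O(1)$ values of $b$ with $|y+\frac bq|\leq\frac{12}q$, noting that $|y+\frac bq|\geq\frac1q\|qy\|$. The other values of $b$ contribute $\les q^{-1/2}N(N/q)^{-2}\leq N^{1/2}$. Since $q+N^2\|qt\|+N\|qy\|\leq3N$, we conclude that
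\[
|S(t,\sigma)|\les N\big(q+N^2\|qt\|+N\|qy\|\big)^{-1/2}.
\]
This implies i), and also ii) when $q\geq H$. If $q<H$ in ii), then $q|y|\leq\frac{H^2}{\pi N}<\frac12$, and so $N\|qy\|=Nq|y|\gtrsim H$.
\end{proof}

To localize to the major arcs we use, for $1\leq Q<N/2$, the functions
\[
\Phi_Q(t)=\sum_{q\leq Q}\ \sum_{\substack{a\in\Z\\ (a,q)=1}}\zeta\Big(\frac{N^2q}Q\Big(t-\frac aq\Big)\Big).
\]
The summands have disjoint supports, since distinct fractions are at least $\frac1{qq'}$ apart. Therefore $0\leq\Phi_Q\leq1$, and $\Phi_Q=1$ on $\mathfrak M_Q$.

\begin{lemma}\label{lem:arcs}
The Fourier coefficients of $\Phi_Q$ satisfy $|\widehat{\Phi_Q}(0)|\les Q^2N^{-2}$ and
\[
|\widehat{\Phi_Q}(h)|\les N^\eps QN^{-2}\la h/N^2\ra^{-2},\qquad h\neq0 .
\]
\end{lemma}
\begin{proof}
We have
\[
\widehat{\Phi_Q}(h)=\frac Q{N^2}\sum_{q\leq Q}\frac{c_q(h)}q\,\widehat\zeta\Big(\frac{Qh}{N^2q}\Big),
\]
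where $c_q$ is the Ramanujan sum. Since $|c_q(h)|\leq\gcd(q,h)$, the first claim is clear. For $h\neq0$, the sum $\sum_{q\leq Q}\gcd(q,h)/q$ is at most $1+\log Q$ times the number of divisors of $h$. The second claim follows from the divisor bound and the decay of $\widehat\zeta$.
\end{proof}

We also need the following Euclidean result, which is due to Du and Zhang, and to Du, Guth and Li when $d=2$.

\begin{theorem}[\cite{DuZh,DGL}]\label{thm:DZ}
If $R\geq1$ and $\widehat F$ is supported in $\{\xi\in\R^d:\frac14\leq|\xi|\leq4\}$, then
\[
\Big\|\sup_{|t|\leq R}|e^{it\Delta_{\R^d}}F|\Big\|_{L^2(B(0,R))}\les R^{\frac d{2(d+1)}+\eps}\|F\|_{L^2(\R^d)}.
\]
\end{theorem}

\section{Maximal Estimates on Zoll Manifolds}\label{sec:max}

We first set up the operators needed for Theorem~\ref{thm:blocks}. The theorem is trivial for bounded $N$, so we take $N$ large. By monotone convergence, it suffices to bound
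\[
Tf(x)=\sum_{N\leq n<2N}e(n^2t(x))\Pi_nf(x)
\]
uniformly over measurable functions $t:\M\to\T$ with finitely many values. Let $V_k$ be multiplication by $e(kt(x))$, and put $U_n=V_{n^2}$. Fix $\varphi\in C_c^\infty((-\sigma_0,\sigma_0))$ such that
\[
\phi(\lambda):=\int\varphi(\sigma)e^{i\sigma\lambda}\,d\sigma
\]
is nonnegative on $\R$ and at least $1$ on $[-1,1]$. Let $\zeta_1(\sigma)=\zeta(N\sigma)$, and for dyadic $2\leq H\leq N$ let $\zeta_H(\sigma)=\zeta(N\sigma/H)-\zeta(2N\sigma/H)$. Then $\phi=\sum_{1\leq H\leq N}m_H$, where
\begin{equation}\label{eq:mH}
m_H(\lambda)=\int\varphi(\sigma)\zeta_H(\sigma)e^{i\sigma\lambda}\,d\sigma,\qquad |m_H(\lambda)|\les\frac HN\Big\la\frac{H\lambda}N\Big\ra^{-2}.
\end{equation}
We define
\[
D_H=\sum_n\psi(n/N)\,U_n\,\beta(P/N)m_H(P-n)\,U_n^*.
\]
Since $\Pi_n\leq\beta(P/N)\phi(P-n)$ for $N\leq n<2N$, orthogonality gives
\begin{equation}\label{eq:TT}
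\|T^*g\|_{L^2}^2=\sum_{N\leq n<2N}\|\Pi_nU_n^*g\|_{L^2}^2\leq\sum_{H}\la D_Hg,g\ra .
\end{equation}
The kernel of $D_H$ is
\[
D_H(x,y)=\int\varphi(\sigma)\zeta_H(\sigma)S(t(x)-t(y),\sigma)W_N(\sigma,x,y)\,d\sigma ,
\]
and so, by \eqref{eq:Wdecay},
\begin{equation}\label{eq:Dkernel}
|D_H(x,y)|\les N^{d-1}H^{-\frac{d-1}2}\sup_{\sigma\in\operatorname{supp}\zeta_H}|S(t(x)-t(y),\sigma)|.
\end{equation}

The trivial bound $\|D_H\|_{2\to2}\les H$ follows from \eqref{eq:mH}. We improve it by using the positive operators
\[
A_H=\frac1N\sum_n\psi(n/N)\,U_n\,\beta(P/N)\phi\big(\tfrac HN(P-n)\big)\,U_n^*,
\]
where $H\geq1$ need not be dyadic. The following estimate is proved in Section~\ref{sec:gain}.

\begin{proposition}\label{prop:gain}
Let $\eta=\frac1{22d^3}$. If $1\leq H\leq N^\eta$, then $\|A_H\|_{2\to2}\les H^{-\frac1{4d}}$.
\end{proposition}

\begin{lemma}\label{lem:L2}
For dyadic $1\leq H\leq N$ we have $\|D_H\|_{2\to2}\les H^{1-\kappa}$.
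\end{lemma}
\begin{proof}
Let $H'=H^\eta$. Considering the cases $|\lambda|\leq N/H'$ and $|\lambda|>N/H'$ in \eqref{eq:mH}, we see that
\[
|m_H(\lambda)|\les\frac HN\Big(\phi\Big(\frac{H'\lambda}N\Big)+\frac{H'}H\Big).
\]
By the spectral theorem and Proposition~\ref{prop:gain},
\[
|\la D_Hg,g\ra|\les H\la A_{H'}g,g\ra+H'\|g\|_{L^2}^2\les H^{1-\frac\eta{4d}}\|g\|_{L^2}^2 .
\]
The claim follows by polarization, since $\frac\eta{4d}\geq\kappa$.
\end{proof}

The part of $D_H$ which comes from the major arcs obeys a bound that is independent of $H$. For a function $\Phi$ on $\T$, let $D_H[\Phi]$ be the operator with kernel $\Phi(t(x)-t(y))D_H(x,y)$.

\begin{lemma}\label{lem:major}
For $1\leq Q<N/2$ we have $\|D_H[\Phi_Q]\|_{2\to2}\les N^\eps Q$.
\end{lemma}
\begin{proof}
Expanding $\Phi_Q$ in a Fourier series gives $D_H[\Phi_Q]=\sum_h\widehat{\Phi_Q}(h)V_hD_HV_h^*$. By Lemma~\ref{lem:arcs}, the term $h=0$ has norm $\les Q^2N^{-2}H\leq Q$. We collect the remaining terms according to $k=h+n^2$. Their sum is $\sum_{k\in\Z}V_k\mu_k(P)V_k^*$, where
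\[
\mu_k(\lambda)=\beta(\lambda/N)\sum_{n:\,n^2\neq k}\psi(n/N)\widehat{\Phi_Q}(k-n^2)m_H(\lambda-n).
\]
By \eqref{eq:mH}, $\sum_n|m_H(\lambda-n)|\les1$. As $n^2\leq9N^2$, Lemma~\ref{lem:arcs} implies
\[
\sup_\lambda|\mu_k(\lambda)|\les N^\eps QN^{-2}\la k/N^2\ra^{-2}.
\]
Summing in $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
For $p=\infty$, the Cauchy--Schwarz inequality and \eqref{eq:Wdecay} give
\[
|Tf(x)|\leq\Big(\sum_{N\leq n<2N}\Pi_n(x,x)\Big)^{1/2}\|f\|_{L^2}\leq W_N(0,x,x)^{1/2}\|f\|_{L^2}\les N^{d/2}\|f\|_{L^2}.
\]
By interpolation, we may therefore assume that $p_d<p<6$. Let $\theta=1-\frac2p\in(0,\frac23)$. The condition $p>p_d$ is equivalent to
\[
\delta:=\tfrac12\theta(d-\kappa)-(1-\theta)(1-\kappa)>0 .
\]
We claim that
\begin{equation}\label{eq:claim}
\|D_H\|_{p'\to p}\les N^{d\theta}H^{-\delta/2}.
\end{equation}
Together with \eqref{eq:TT}, this gives $\|T\|_{2\to p}^2\les N^{d\theta}=N^{2s_p}$, as required.

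Suppose first that $H\leq N^{1/2}$. By \eqref{eq:Dkernel} and Lemma~\ref{lem:weyl} ii), or the bound $|S|\les N$ when $H=1$, we have $\|D_H\|_{1\to\infty}\les N^dH^{-d/2}$. Interpolating with Lemma~\ref{lem:L2} proves \eqref{eq:claim}.

Now let $H>N^{1/2}$, and let $Q_0$ be the largest dyadic number not exceeding $H^{1-\kappa}$. Note that $Q_0<N/2$ for large $N$. With the convention $\Phi_{1/2}=0$, we write
\[
D_H=\sum_{\substack{1\leq Q\leq Q_0\\ \text{dyadic}}}D_H[\Phi_Q-\Phi_{Q/2}]+D_H[1-\Phi_{Q_0}].
\]
For $Q\geq2$, the function $\Phi_Q-\Phi_{Q/2}$ vanishes on $\mathfrak M_{Q/2}$. Thus, by \eqref{eq:Dkernel}, Lemma~\ref{lem:weyl} i) and Lemma~\ref{lem:major}, the operator $D=D_H[\Phi_Q-\Phi_{Q/2}]$ satisfies
\begin{equation}\label{eq:pieces}
\|D\|_{1\to\infty}\les N^dH^{-\frac{d-1}2}Q^{-\frac12},\qquad\|D\|_{2\to2}\les N^\eps Q .
\end{equation}
The same is true for $Q=1$, since $|S|\les N$. The operator $D=D_H[1-\Phi_{Q_0}]$ satisfies \eqref{eq:pieces} with $Q=Q_0$. Indeed, $1-\Phi_{Q_0}$ vanishes on $\mathfrak M_{Q_0}$, and $D=D_H-D_H[\Phi_{Q_0}]$ is bounded on $L^2$ by Lemmas~\ref{lem:L2} and \ref{lem:major}. Interpolating and using $1-\frac32\theta>0$, we obtain
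\[
\|D_H\|_{p'\to p}\les N^{d\theta+\eps}H^{-\frac{d-1}2\theta}\sum_{\substack{1\leq Q\leq Q_0\\ \text{dyadic}}}Q^{1-\frac32\theta}\les N^{d\theta+\eps}H^{-\delta}.
\]
Since $N^\eps\leq H^{2\eps}$, the choice $\eps=\delta/4$ gives \eqref{eq:claim}.
\end{proof}

\begin{remark}
With the trivial bound in place of Lemma~\ref{lem:L2}, and with $Q_0=H/4$, the same proof covers $p>2+\frac4d$. Section~\ref{sec:gain} and Theorem~\ref{thm:DZ} are needed only for $p\leq2+\frac4d$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already noted that $s\geq s_p$ is necessary. For the converse, we use the theorem of Weinstein and Colin de Verdi\`ere, \cite{We,CdV}: if the common period of the geodesics is $2\pi$, then there is an integer $\alpha\geq0$ such that the spectrum of $-\Delta$ lies within a bounded distance of $\{(n+\frac\alpha4)^2:n\geq0\}$. After multiplying the metric by a constant, we may therefore assume that the spectrum lies within a bounded distance of the perfect squares. The time interval becomes some $[0,T_0]$.

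Let $\Lambda=\sum_{n\geq0}n^2\Pi_n$. Then $E=-\Delta-\Lambda$ is a bounded function of $P$, and
\[
\sup_{0\leq t\leq T_0}|e^{it\Delta}f|\leq\sum_{j=0}^\infty\frac{T_0^j}{j!}\sup_{t\in\R}|e^{-it\Lambda}E^jf|.
\]
Hence it suffices to show that $f\mapsto e^{-it(x)\Lambda}f(x)$ maps $H^{s_p}$ to $L^p$, uniformly in the function $t(x)$.

Choose $p_d<p^-<p<p^+<\infty$. The range of $\Pi_0$ is finite dimensional. So, by Theorem~\ref{thm:blocks} and the triangle inequality, this operator maps the Besov space $B^{s_{p^\pm}}_{2,1}$ to $L^{p^\pm}$, where Besov spaces are defined by the dyadic blocks $\sum_{N\leq n<2N}\Pi_n$. Since $s_p$ is an affine function of $\frac1p$, real interpolation with second index $2$, \cite[Theorems 5.3.1 and 5.6.1]{BeLo}, shows that it maps $B^{s_p}_{2,2}=H^{s_p}$ to the Lorentz space $L^{p,2}\subset L^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NLS}]
Let $s=1-\frac2p$, and note that $s>\frac14$. By \cite{BGT}, $u$ is the restriction to $[0,T]$ of a function with $e^{-it\Delta}u\in H^b(\R;H^s)$ for some $b>\frac12$. Fourier inversion in time gives
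\[
u(t)=\int e^{it\tau}e^{it\Delta}g_\tau\,d\tau,\qquad\int\|g_\tau\|_{H^s}\,d\tau<\infty .
\]
By Theorem~\ref{thm:main} and density, $g\mapsto e^{it\Delta}g$ is bounded from $H^s$ to $L^p(\M;C([0,T]))$. Hence the integral converges in the latter space.
\end{proof}

\section{An $L^2$ Gain at Small Scales}\label{sec:gain}

In this section we prove Proposition~\ref{prop:gain}. Since $\|A_H\|_{2\to2}\les1$, we may assume that $H$ is large. We put
\[
Q=H^{2d+2},\qquad L=2(d^2+d+1).
\]
As $d+2+2L(2d+2)=8d^3+16d^2+17d+10\leq22d^3$ for $d\geq2$, the hypothesis $H\leq N^\eta$ implies
\begin{equation}\label{eq:room}
H^{d+2}Q^{2L}\leq N .
\end{equation}
Let $B=B(0,5H)\subset\R^d$. We call a kernel on $B\times B$ \emph{negligible} if it is $O(H^{-d-1})$. By Schur's test, the corresponding operator has norm $O(H^{-1})$ on $L^2(B)$.

The Euclidean model for the kernel of $A_H$ is
\begin{equation}\label{eq:K}
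K(t,z)=\frac1N\int\varphi(v)S\big(t,\tfrac{vH}N\big)w(vH,z)\,dv=\frac1N\sum_n\psi(n/N)e(n^2t)k_{n/N}(z),
\end{equation}
where
\begin{equation}\label{eq:k}
k_\rho(z)=\int\varphi(v)e^{-ivH\rho}w(vH,z)\,dv=(2\pi)^{-d}\int e^{iz\cdot\xi}\beta(|\xi|)\phi(H(|\xi|-\rho))\,d\xi .
\end{equation}
The function $k_\rho$ is real and even, $|k_\rho|\les1$, and $|\partial_\rho k_\rho|\les H$. Given a measurable function $t:B\to\T$ with finitely many values, let $\K$ be the operator on $L^2(B)$ with kernel $K(t(z)-t(z'),z-z')$.

\begin{lemma}\label{lem:flat}
We have $\|A_H\|_{2\to2}\les H^{-1}+\sup\|\K\|_{2\to2}$, where the supremum is taken over all such functions $t$.
\end{lemma}
\begin{proof}
The kernel of $A_H$ is
\[
A_H(x,y)=\frac1N\int\varphi(v)S\big(t(x)-t(y),\tfrac{vH}N\big)W_N\big(\tfrac{vH}N,x,y\big)\,dv .
\]
By \eqref{eq:Wdecay}, it is $O(N^d(Nr)^{-d-1})$ when $r=\operatorname{dist}(x,y)\geq2H/N$. Partition $\M$ into cells of diameter at most $H/N$, each of which is within distance $2H/N$ of $O(1)$ others. By Schur's test, the pairs of cells which are farther apart contribute $O(H^{-1})$. It therefore suffices to bound $\mathbf 1_\Omega A_H\mathbf 1_\Omega$, where $\Omega$ is a ball of radius $5H/N$.

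Let $x_0$ be the center of $\Omega$, and write $x=\exp_{x_0}(z/N)$, $y=\exp_{x_0}(z'/N)$ with $z,z'\in B$. The volume element is comparable to $N^{-d}dz$, and $Nr=|z-z'|+O(H^2/N)$. Regarding $t$ as a function of $z$, we obtain from \eqref{eq:Wflat} that
\[
N^{-d}A_H(x,y)=K(t(z)-t(z'),z-z')+O(H^2/N).
\]
The error is negligible by \eqref{eq:room}.
\end{proof}

Near a rational time, $K$ factors into a Gauss sum and the integral
\[
J(\tau,z)=\int\psi(\rho)e(\tau\rho^2)k_\rho(z)\,d\rho .
\]
For rational $\alpha$, let $G(\alpha)$ be the mean value of the periodic sequence $(e(j^2\alpha))_{j\in\Z}$. We also define the symmetric set
\[
\mathfrak N=\Big\{\frac aq+\frac\tau{N^2}:\ a\in\Z,\ 1\leq q\leq Q,\ |\tau|\leq H\Big\}\subset\T .
\]

\begin{lemma}\label{lem:factor}
For $a\in\Z$, $q\geq1$ and $\tau\in\R$,
\begin{equation}\label{eq:factor}
K\Big(\frac aq+\frac\tau{N^2},z\Big)=G\Big(\frac aq\Big)J(\tau,z)+O\Big(\frac{q(H+|\tau|)}N\Big).
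\end{equation}
Moreover, $|K(t,z)|\les H^{-d-1}$ for $t\notin\mathfrak N$.
\end{lemma}
\begin{proof}
Let $F(\rho)=\psi(\rho)e(\tau\rho^2)k_\rho(z)$, so that $\int|F'|\les H+|\tau|$. For each residue $j$,
\[
\frac1N\sum_{n\equiv j\ (\mathrm{mod}\ q)}F(n/N)=\frac1q\int F+O\Big(\frac{H+|\tau|}N\Big).
\]
Multiplying by $e(aj^2/q)$ and summing over $j$ gives \eqref{eq:factor}.

Let $t\notin\mathfrak N$. If $t\notin\mathfrak M_Q$, then \eqref{eq:K} and Lemma~\ref{lem:weyl} i) give $|K|\les Q^{-1/2}=H^{-d-1}$. Otherwise $t=\frac aq+\frac\tau{N^2}$ with $q\leq Q$ and $H<|\tau|\leq Q$. The error in \eqref{eq:factor} is then $O(Q^2/N)$, which is $O(H^{-d-1})$ by \eqref{eq:room}. In $J$ we insert the first formula in \eqref{eq:k}. The derivative of the phase $2\pi\tau\rho^2-vH\rho$ has size $\approx|\tau|$ on the support of $\psi$, so integration by parts in $\rho$ gives $|J|\les|\tau|^{-d-1}\leq H^{-d-1}$.
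\end{proof}

For $z_0\in B$ and $j\geq1$, let
\[
X_j(z_0)=\big\{z\in B:\ t(z)-t(z_0)\in\underbrace{\mathfrak N+\dots+\mathfrak N}_{j}\big\}.
\]
These sets increase with $j$, since $0\in\mathfrak N$. On $X_L(z_0)$ the rational parts of the times can be chosen consistently. This lets us remove all the Gauss sums at once, with no loss.

\begin{lemma}\label{lem:cluster}
For $X=X_L(z_0)$ we have $\|\mathbf 1_X\K\mathbf 1_X\|_{2\to2}\les H^{-\frac1{d+1}+\eps}$, uniformly in $z_0$.
\end{lemma}
\begin{proof}
For $z\in X$ we can write
\[
t(z)=t(z_0)+\alpha(z)+\frac{\tau(z)}{N^2},
\]
where $\alpha(z)$ is a rational number with denominator at most $Q^L$, and $|\tau(z)|\leq LH$. We make one such choice for each value of $t$, so that $\alpha$ and $\tau$ are measurable and take finitely many values. The denominator of $\alpha(z)-\alpha(z')$ is at most $Q^{2L}$. By \eqref{eq:factor} and \eqref{eq:room}, up to a negligible error the kernel of $\K$ on $X\times X$ is
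\begin{equation}\label{eq:GJ}
G(\alpha(z)-\alpha(z'))\,J(\tau(z)-\tau(z'),z-z').
\end{equation}
If $q_*$ is a common denominator of the values of $\alpha$, then
\[
G(\alpha(z)-\alpha(z'))=\frac1{q_*}\sum_{j=1}^{q_*}e(j^2\alpha(z))\overline{e(j^2\alpha(z'))}.
\]
Therefore \eqref{eq:GJ} defines an average of unitary conjugates of the operator $\mathcal J$ on $L^2(X)$ with kernel $J(\tau(z)-\tau(z'),z-z')$. It suffices to bound $\mathcal J$.

By the second formula in \eqref{eq:k},
\[
\la\mathcal Jg,g\ra=(2\pi)^{-d}\iint\psi(\rho)\beta(|\xi|)\phi(H(|\xi|-\rho))\Big|\int_Xg(z)e(-\rho^2\tau(z))e^{-iz\cdot\xi}\,dz\Big|^2d\rho\,d\xi .
\]
For fixed $\xi$, substitute $\rho^2=|\xi|^2+\omega/H$. On the support of the integrand, $H\big||\xi|-\rho\big|\approx|\omega|$ and $d\rho\approx d\omega/H$. With $g_\omega(z)=g(z)e(-\omega\tau(z)/H)$, we obtain
\[
0\leq\la\mathcal Jg,g\ra\les\frac1H\int\la\omega\ra^{-2}\int_{\frac14\leq|\xi|\leq4}\Big|\int_Xg_\omega(z)e^{-i(z\cdot\xi+2\pi\tau(z)|\xi|^2)}\,dz\Big|^2d\xi\,d\omega .
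\]
By the dual form of Theorem~\ref{thm:DZ} with $R=2\pi LH$, the integral in $\xi$ is $\les H^{\frac d{d+1}+\eps}\|g\|_{L^2}^2$ for every $\omega$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Let $\K_0$ be the operator on $L^2(B)$ with kernel
\[
\mathbf 1_{\mathfrak N}(t(z)-t(z'))\,K(t(z)-t(z'),z-z').
\]
This kernel is $O(1)$, and $\K_0$ is self-adjoint because $K(-t,-z)=\overline{K(t,z)}$. By Lemma~\ref{lem:factor}, the kernel of $\K-\K_0$ is negligible. In view of Lemma~\ref{lem:flat}, it suffices to bound $\K_0$. Lemma~\ref{lem:cluster} gives
\[
\|\mathbf 1_{X_L(z_0)}\K_0\mathbf 1_{X_L(z_0)}\|_{2\to2}\leq\Gamma:=C_\eps H^{-\frac1{d+1}+\eps}\qquad\text{for all }z_0\in B .
\]

Fix $z_0$, and let $h_j(z)$ be the kernel of $\K_0^j$ at $(z,z_0)$. Then $\|h_1\|_{L^2}\les H^{d/2}$ and $h_{j+1}=\K_0h_j$. By induction, $h_j$ vanishes outside $X_j(z_0)$. For $j<L$ we therefore have $h_{j+1}=\mathbf 1_{X_L(z_0)}\K_0\mathbf 1_{X_L(z_0)}h_j$, and hence $\|h_L\|_{L^2}\les\Gamma^{L-1}H^{d/2}$. Squaring and integrating over $z_0\in B$ bounds the Hilbert--Schmidt norm of $\K_0^L$. As $\K_0$ is self-adjoint,
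\[
\|\K_0\|_{2\to2}^L=\|\K_0^L\|_{2\to2}\leq\|\K_0^L\|_{HS}\les\Gamma^{L-1}H^d .
\]
By the choice of $L$,
\[
\frac1L\Big(d-\frac{L-1}{d+1}\Big)=-\frac1{d+1}+\frac{d^2+d+1}{L(d+1)}=-\frac1{2(d+1)}.
\]
Thus $\|\K_0\|_{2\to2}\les H^{-\frac1{2(d+1)}+\eps}$. Since $\frac1{2(d+1)}>\frac1{4d}$ for $d\geq2$, the proposition follows by taking $\eps$ small.
\end{proof}

\end{document}
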